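\documentclass[a4paper,english]{article}
\usepackage[margin=2.68cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}
\newcounter{algono}
\newcommand{\algobox}[3]{\par\medskip\noindent
 \begin{minipage}{\textwidth}\refstepcounter{algono}\label{#1}%
 \fbox{\parbox{0.98\textwidth}{#3}}\par\smallskip
 \centering\textbf{Algorithm \thealgono.} #2\end{minipage}\par\medskip}

\title{Tight Bounds for Distributed Coloring and Independent Set\\ in Chordal Graphs and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konrad and Zamaraev showed that chordal graphs can be colored with $(1+\epsilon)\chi$ colors in $\Order(\frac1\epsilon\log n)$ rounds of the {\sf LOCAL} model. They left open whether $\Order(\frac1\epsilon+\log n)$ rounds suffice, and what happens if longer induced cycles are allowed.

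We extend their theorem, with the same runtime, to all perfect graphs whose induced cycles have bounded length. We prove that this runtime is optimal already on chordal graphs, even for randomized algorithms, for all $\epsilon\ge n^{-1/2+c}$ and any constant $c>0$. For smaller $\epsilon$ we give a faster algorithm, which uses $\chi+1$ colors and $\Order(\sqrt n\log n)$ rounds and is optimal up to the logarithmic factor. Arbitrary perfect graphs can be colored with $(1+\epsilon)\chi+\Order(\log n)$ colors in $\frac1\epsilon\operatorname{polylog}n$ rounds. Without perfection the theorem fails as soon as induced $4$-cycles are allowed. If induced cycles have length at most a constant $k\ge6$, then the best approximation factor achievable in $o(n)$ rounds is exactly $2$.

Finally, we $(1+\epsilon)$-approximate Maximum Independent Set on chordal graphs in $\Order(\frac1\epsilon\log^*n)$ rounds. This saves a factor $\log\frac1\epsilon$ and is optimal for deterministic algorithms.
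\end{abstract}

\section{Introduction}

\mypara{The {\sf LOCAL} Model}
The $n$ nodes of a graph $G=(V,E)$ are processors with distinct IDs of $\Order(\log n)$ bits. At the start, a node knows its own ID and those of its neighbors. In one round it may compute freely and exchange arbitrarily long messages with its neighbors. Every node has to output its own part of the solution, and the cost of an algorithm is its number of rounds.

\mypara{Distributed Vertex Coloring}
\textsc{Minimum Vertex Coloring} (\textsc{MVC}) asks for a legal coloring with $\chi=\chi(G)$ colors. On general graphs, the best approximation factor known in polylogarithmic time is $\Order(\log n/\log\log n)$, see \cite{bko}. Even on bipartite graphs, any constant number of colors requires $n^{\Omega(1)}$ rounds \cite{cdg}.

Much more is possible on restricted classes. For $\epsilon\ge2/\chi$, a $(1+\epsilon)$-approximation can be computed in $\Order(\frac1\epsilon\log^*n)$ rounds on interval graphs, by Halld\'orsson and Konrad \cite{hk}, and in $\Order(\frac1\epsilon\log n)$ rounds on chordal graphs, by Konrad and Zamaraev \cite{kz}. Bousquet, Feuilloley, Heinrich and Rabie \cite{bfhr} obtained $\chi+1$ colors on chordal graphs in $\Order(\chi\log n)$ rounds. The lower bound stated in \cite{kz} is $\Omega(\frac1\epsilon+\log n)$. For the \emph{fractional} relaxation, Balliu, Kuhn and Olivetti \cite{bko} proved a tight bound of $\Theta(\frac1\epsilon\log n)$, with a lower bound that holds on trees.

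\mypara{Distributed Independent Sets}
\textsc{Maximum Independent Set} (\textsc{MIS}) asks for an independent set of largest size. A deterministic $(1+\epsilon)$-approximation takes $\Order(\frac1\epsilon\log^*n)$ rounds on interval graphs and $\Order(\frac1\epsilon\log(\frac1\epsilon)\log^*n)$ rounds on chordal graphs \cite{kz}. Faour and Kuhn \cite{fk} showed that its complexity on trees is $\Theta(\frac1\epsilon\log^*n)$. Their lower bound holds on paths, for $\frac{\log n}n<\epsilon\le\frac18$.

\mypara{Chordal Graphs and Beyond}
A graph is \emph{$k$-chordal} if it has no induced cycle with more than $k$ nodes. Chordal graphs are the case $k=3$, and they are perfect. Two questions from \cite{kz} motivate this paper.

\textbf{1. The Round Complexity.} Is the complexity of \textsc{MVC} on chordal graphs the sum or the product of $\frac1\epsilon$ and $\log n$?

\textbf{2. Longer Induced Cycles.} Can \textsc{MVC} and \textsc{MIS} be approximated equally well on larger classes, in particular on $k$-chordal graphs?

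\mypara{Results}
Our main algorithm colors every \emph{perfect $k$-chordal} graph with $\chi+\max\{1,\lfloor\epsilon\chi\rfloor\}$ colors in $\Order((k+\frac1\epsilon)\log n)$ rounds (\textbf{Theorem~\ref{thm:main}}). This contains the chordal coloring theorems of \cite{kz,bfhr}, and it covers, for example, all weakly chordal graphs. It applies more generally to perfect graphs whose metric is close to that of a tree. A variant uses $\chi+1$ colors and $\Order((k+\sqrt n)\log n)$ rounds. On chordal graphs this is faster than \cite{kz} when $\frac1\epsilon\gg\sqrt n$, and faster than \cite{bfhr} when $\chi\gg\sqrt n$.

The answer to the first question is the product. Coloring chordal graphs with $\chi+s$ colors requires $\Omega(\frac\chi s\log\frac{ns}{\chi^2})$ rounds (\textbf{Theorem~\ref{thm:lb}}). So the complexity of a $(1+\epsilon)$-approximation is $\Theta(\frac1\epsilon\log n)$ for $\epsilon\ge n^{-1/2+c}$. For smaller $\epsilon$ our bounds can differ by a factor $\Order(\log n)$. The theorem also gives the $\Omega(\log n)$ bound for $(\chi+1)$-coloring with fixed $\chi>2$ that was asked for in \cite{bfhr}.

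We also determine the role of each hypothesis. Dropping the bound on induced cycles costs an additive term: all perfect graphs can be colored with $(1+\epsilon)\chi+\Order(\log n)$ colors in $\frac1\epsilon\operatorname{polylog}n$ rounds (\textbf{Theorem~\ref{thm:perfect}}). By \cite{cdg}, some unbounded additive term is necessary. Dropping perfection costs a constant factor. All $k$-chordal graphs can be colored with $2\chi-1$ colors in $\Order(k\log n)$ rounds (\textbf{Theorem~\ref{thm:two}}), but $\Omega(n)$ rounds are needed to beat the factor $2$ for $k\ge6$, or the factor $6/5$ for $k\ge4$ (\textbf{Theorem~\ref{thm:lb-k}}). Thus, for \textsc{MVC}, the answer to the second question is negative for every $k\ge4$.

For \textsc{MIS}, we obtain the optimal runtime $\Order(\frac1\epsilon\log^*n)$ on chordal graphs (\textbf{Theorem~\ref{thm:mis}}), and a $(1+\epsilon)$-approximation on all $k$-chordal graphs in $\Order((k+\frac1\epsilon)\log n)$ rounds (\textbf{Theorem~\ref{thm:mis-k}}). All our algorithms are deterministic.

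\mypara{Techniques}
The coloring algorithms of \cite{kz,bfhr} peel a clique forest, which is not available outside chordal graphs. We use distances only. A ranking of the nodes, in the spirit of rake-and-compress \cite{mr}, yields a set of small balls that are far apart and whose removal leaves pieces of logarithmic diameter. The pieces are colored optimally and independently.

The coloring is then extended into the balls, a few colors at a time. Each batch of colors has its own seam around the ball, and all seams share the same spare colors. The idea of staggering the seams is due to Bowen and Weilacher \cite{bw}, who used it for edge colorings of bipartite Borel graphs. Our Lemma~\ref{lem:ext} is a finite, quantitative form of their argument for perfect graphs.

The lower bound for chordal graphs is the integral counterpart of the one in \cite{bko}, since replacing the nodes of a tree by cliques turns multicolorings into colorings of a chordal graph. We prove it directly, by Linial's high-girth method \cite{linial}, in order to track the dependence on $\chi$. The lower bounds for imperfect graphs use projective planes to build two kinds of optimal colorings that cannot be joined cheaply.

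\mypara{Outline}
Section~\ref{sec:prelim} collects definitions and the results we quote. Section~\ref{sec:cut} constructs the balls. The algorithms for \textsc{MVC} and \textsc{MIS} are in Sections~\ref{sec:col} and~\ref{sec:mis}, and the lower bounds are in Section~\ref{sec:lb}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\mypara{Notation}
We write $d(u,v)$ for the distance in $G$, and $B(X,r)$ for the set of nodes at distance at most $r$ from a node or set $X$. The \emph{weak diameter} of a set is its diameter with respect to $d$. The clique and independence numbers are $\omega$ and $\alpha$. A graph is \emph{perfect} if $\chi=\omega$ for all its induced subgraphs. We let $[q]=\{1,\dots,q\}$, take logarithms to base $2$, and assume $n\ge2$ and $0<\epsilon\le1$.

Our algorithms treat components separately, so we assume that $G$ is connected. Nodes know the parameters listed as input, but not $n$ or $\chi$ unless we say so. A node that needs the outcome of an earlier step waits for it, and finished nodes keep relaying messages. The runtimes of consecutive steps therefore add up.

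\mypara{Tree-Like Graphs}
As in \cite{kz}, graphs have \emph{nodes} and auxiliary trees have \emph{vertices}.

\begin{definition}
Let $\delta\ge1$ be an integer. The graph $G$ is \emph{$\delta$-tree-like} if there are a tree $T$ and a surjection $\pi:V\to V(T)$ such that, for all $u,v\in V$,
\[ d_T(\pi(u),\pi(v))\le d(u,v)\le d_T(\pi(u),\pi(v))+\delta .\]
\end{definition}

We abbreviate $d_T(\pi(u),\pi(v))$ to $|uv|$, and use the same notation for vertices of $T$. The tree appears only in the analysis. The next lemma is known from the work of Brandst\"adt, Chepoi and Dragan \cite{bcd,cd}. We include the proof for completeness.

\begin{lemma}\label{lem:treelike}
For $k\ge3$, every connected $k$-chordal graph is $k$-tree-like.
\end{lemma}
\begin{proof}
Fix a root node, and let level $j$ consist of the nodes at distance $j$ from it. Put two nodes of level $j$ in the same class if they are connected within the levels $\ge j$. The neighbors in level $j-1$ of a class of level $j\ge1$ all lie in one class, its parent. This defines a tree $T$ on the classes. Let $\pi$ map each node to its class. Adjacent nodes have equal or adjacent images, so $|uv|\le d(u,v)$.

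Let $u,v$ lie in one class of level $j\ge1$, with neighbors $u',v'$ in level $j-1$. Suppose that $u',v'$ are distinct and non-adjacent. A shortest $u'$--$v'$ path with interior in the levels $\ge j$ and a shortest one with interior in the levels $\le j-2$ form an induced cycle. Hence $d(u,v)\le\lfloor k/2\rfloor+2\le k$ in all cases. Two arbitrary nodes $u,v$ reach the nearest common ancestor of their classes in $|uv|$ steps altogether, so $d(u,v)\le|uv|+k$.
\end{proof}

\mypara{Quoted Results}
A \emph{clique tree} of a connected chordal graph is a tree $\mathcal T$ on its maximal cliques in which the cliques containing a node $v$ form a subtree $\mathcal T(v)$. An \emph{asteroidal triple} consists of three pairwise non-adjacent nodes, any two of which are joined by a path avoiding the closed neighborhood of the third. We use the following facts.
\begin{enumerate}[label=(F\arabic*),nosep]
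\item\label{f:sw} Fix a polynomial $f$. If every ball of radius $j$ has independence number at most $f(j)$, then a maximal independent set can be computed deterministically in $\Order(\log^*n)$ rounds \cite{sw}.
\item\label{f:nd} Given a polynomial upper bound on $n$, one can deterministically partition any graph into clusters of diameter $\Order(\log n)$, and the clusters into $\Order(\log n)$ classes, so that clusters of one class are non-adjacent. This takes $\log^2n\,(\log\log n)^{\Order(1)}$ rounds \cite{gg}.
\item\label{f:kz} A connected chordal graph has a clique tree $\mathcal T$ such that every node $v$ can compute $\mathcal T(v)$ in $\Order(1)$ rounds. On interval graphs, \textsc{MIS} has a deterministic $(1+\epsilon)$-approximation in $\Order(\frac1\epsilon\log^*n)$ rounds \cite{kz}.
\item\label{f:lb} A chordal graph without an asteroidal triple is an interval graph \cite{lb}.
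\item\label{f:lps} There are constants $\Delta,\kappa$ such that, for every $g\ge1$, some $\Delta$-regular graph on $m\le\kappa^g$ nodes has girth greater than $g$ and independence number at most $m/10$ \cite{lps}.
\end{enumerate}

\section{Cutting Tree-Like Graphs}\label{sec:cut}

In this section $G$ is $\delta$-tree-like. We compute a set $P$ of nodes that are far apart, such that small balls around them cut $G$ into pieces of logarithmic weak diameter.

\subsection{Algorithm}

Algorithm~\ref{alg:cut} repeatedly discards the nodes that do not see remaining nodes in three different directions. The time at which a node is discarded is its rank. We cut at nodes that see nodes of at least their own rank in two opposite directions.

\algobox{alg:cut}{Computing the centers of the balls.}{
\textbf{Input:} integers $\delta$ and $R\ge10\delta$. Let $L=32R$.
\begin{enumerate}[nosep]
\item \textbf{Ranks.} Let $U_0=V$. A node $v\in U_i$ belongs to $U_{i+1}$ if there are $u_1,u_2,u_3\in U_i$ with $d(v,u_a)\le L+4R$ and $d(u_a,u_b)\ge2L-8R$ for all $a\ne b$. The \emph{rank} of $v$ is the largest $i$ with $v\in U_i$.
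\item \textbf{Passes.} A node $v$ of rank $i$ is a \emph{pass} if there are \emph{witnesses} $u_1,u_2\in U_i$ with $d(v,u_1),d(v,u_2)\le L+\delta$ and $d(u_1,u_2)\ge2L$.
\item \textbf{Selection.} Let $H$ be the graph on the passes in which two passes are adjacent if their distance in $G$ is at most $R$. Return a maximal independent set $P$ of $H$.
\end{enumerate}}

\subsection{Analysis}

\begin{lemma}\label{lem:rank}
Every rank is at most $\log n$.
\end{lemma}
\begin{proof}
Root $T$ arbitrarily. For a node $v$, let $T_v$ be the subtree rooted at the ancestor $9R$ steps above $\pi(v)$, or all of $T$ if there is no such ancestor. It contains every vertex within distance $9R$ of $\pi(v)$. We show by induction that $T_v$ has at least $2^i$ vertices if $v\in U_i$. This suffices, as $T$ has at most $n$ vertices.

Let $v\in U_{i+1}$ because of $u_1,u_2,u_3$, and let $m$ be the median of their images. We have $|vu_a|\le L+4R$ and $|u_au_b|\ge2L-9R$. Two of the three paths from $\pi(v)$ to the $\pi(u_a)$ pass through $m$. Adding their lengths gives $2|vm|+2L-9R\le2L+8R$, so $|vm|\le9R$ and $m\in T_v$. Also $|vu_a|\ge|u_au_b|-|vu_b|\ge L-13R$, and hence $|mu_a|\ge L-22R=10R$ for every $a$.

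At least two of the three images are descendants of $m$ below different children of $m$. The corresponding two trees $T_{u_a}$ are disjoint and contained in $T_v$. Each has at least $2^i$ vertices.
\end{proof}

If $u_1,u_2$ are witnesses of a pass $v$, we call the path $A$ of $T$ between their images an \emph{axis} of $v$. Since $|u_1u_2|\ge2L-\delta$, we have
\begin{equation}\label{eq:axis}
d_T(\pi(v),A)=\tfrac12(|vu_1|+|vu_2|-|u_1u_2|)\le2\delta,\qquad |vu_1|,|vu_2|\ge L-2\delta .
\end{equation}
The key property is that nearby passes line up.

\begin{lemma}[Alignment Lemma]\label{lem:align}
Let $v,v'$ be passes with $d(v,v')\le3R$, and let $A$ be any axis of $v$. Then $d_T(\pi(v'),A)\le2\delta$.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be the witnesses defining $A$, and let $u_1',u_2'$ define an axis $A'$ of $v'$. Let $x$ be the vertex of $A'$ closest to $\pi(v')$. By \eqref{eq:axis} it suffices to show $x\in A$. Suppose otherwise, and let $y$ be the vertex of $A$ closest to $x$.

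Both ends of $A'$ are at distance at least $L-4\delta$ from $x$. One of the two halves of $A'$, say the one towards $\pi(u_1')$, leaves $x$ by an edge that does not lead to $y$. Then $y$ is the median of the images of $u_1,u_2,u_1'$, and $|yu_1'|\ge L-4\delta$. Projection onto $A$ does not increase distances, so $|vy|\le2\delta+|vx|\le3R+4\delta$. By \eqref{eq:axis}, $|yu_1|,|yu_2|\ge L-3R-6\delta\ge L-4R$.

Thus $u_1,u_2,u_1'$ have pairwise distances at least $2L-8R$. Each of them is within distance $L+\delta+3R\le L+4R$ of both $v$ and $v'$. If $i$ is the smaller of the ranks of $v$ and $v'$, then all five nodes lie in $U_i$. Hence $v,v'\in U_{i+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:growth}
Every ball of radius $j$ in $H$ has independence number at most $5j+1$.
\end{lemma}
\begin{proof}
Let $X$ be the ball, and let $Q$ be a longest path in the smallest subtree of $T$ containing $\pi(X)$. Its length is at most $2jR$. We claim that all of $\pi(X)$ is within distance $R/4$ of $Q$.

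If not, then by the maximality of $Q$ there is a vertex $m$ such that three components of $T-m$ contain vertices of $\pi(X)$ at distance more than $R/4$ from $m$. The graph $H[X]$ is connected, and its edges span distance at most $R$ in $T$. So each of these components contains the image of a pass at distance in $(R/4,5R/4]$ from $m$. These three passes have pairwise distances at most $5R/2+\delta\le3R$ in $G$. By Lemma~\ref{lem:align}, an axis of the first comes within $2\delta<R/4$ of all three images. It therefore enters three components of $T-m$, which a path cannot do. This proves the claim.

Non-adjacent nodes $u,v$ of $H[X]$ satisfy $|uv|>R-\delta$. Their projections onto $Q$ are thus more than $R-\delta-R/2\ge2R/5$ apart, and the bound follows.
\end{proof}

\begin{lemma}[Cutting Lemma]\label{lem:cut}
Algorithm~\ref{alg:cut} runs in $\Order(R\log n)$ rounds. The nodes of $P$ have pairwise distances greater than $R$, and every component of $G-B(P,3\delta)$ has weak diameter $\Order(R\log n)$.
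\end{lemma}
\begin{proof}
Each iteration of Step~1 takes $\Order(R)$ rounds, and so does Step~2. Lemma~\ref{lem:rank} bounds the number of iterations. Step~3 takes $\Order(R\log^*n)$ rounds by Lemma~\ref{lem:growth} and \ref{f:sw}.

Let $M=2\lfloor\log n\rfloor+2$, and let $u,w$ be nodes with $|uw|\ge ML$. We show that every $u$--$w$ path meets $B(P,3\delta)$. Let $Q$ be the path of $T$ between $\pi(u)$ and $\pi(w)$. Choose nodes $v_0,\dots,v_M$ whose images lie on $Q$ in this order, at spacing $L$.

Some $v_j$ with $0<j<M$ has rank at most the ranks of both $v_{j-1}$ and $v_{j+1}$. Otherwise, after the first step at which the rank fails to increase, it strictly decreases at every step. By Lemma~\ref{lem:rank} this would give $M\le2\lfloor\log n\rfloor+1$.

This node $v_j$ is a pass with witnesses $v_{j-1},v_{j+1}$, so it has an axis inside $Q$. By maximality, some $p\in P$ satisfies $d(p,v_j)\le R$. Lemma~\ref{lem:align} gives a vertex $x\in Q$ with $|px|\le2\delta$, and then $\pi^{-1}(x)\subseteq B(p,3\delta)$. Adjacent nodes have equal or adjacent images, so every $u$--$w$ path meets $\pi^{-1}(x)$. Consequently, all components have weak diameter less than $ML+\delta$.
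\end{proof}

\section{Minimum Vertex Coloring}\label{sec:col}

\subsection{Algorithm}

Algorithm~\ref{alg:col} colors a perfect $\delta$-tree-like graph. It colors the pieces from Lemma~\ref{lem:cut} optimally, and then lets each center $p$ repair its surroundings.

\algobox{alg:col}{Coloring perfect tree-like graphs.}{
\textbf{Input:} $\delta$ and $\epsilon$. Let $r=3\lceil2/\epsilon\rceil+1$ and $R=10\delta+2r$.
\begin{enumerate}[nosep]
\item \textbf{Cutting Phase.} Compute $P$ with Algorithm~\ref{alg:cut}.
\item \textbf{Coloring Phase.} Color each component $C$ of $G-B(P,3\delta)$ with the colors $[\chi(C)]$. Call the resulting coloring $\beta$.
\item \textbf{Extension Phase.} Every $p\in P$ collects $F=G[B(p,3\delta+r)]$. Let $\Lambda_0=B(p,3\delta)$, and for $j\in[r]$ let $\Lambda_j$ be the set of nodes at distance $3\delta+j$ from $p$. Let $q$ be the maximum of $\omega(F)$ and the colors that $\beta$ uses on $F$, and let $s=\max\{1,\lfloor\epsilon q\rfloor\}$. Using Lemma~\ref{lem:ext}, color $F$ with colors from $[q+s]$, keeping the colors of $\Lambda_r$.
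\end{enumerate}}

\subsection{Analysis}

Perfection is used only through the following lemma.

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $F$ be a perfect graph whose nodes are partitioned into possibly empty layers $\Lambda_0,\dots,\Lambda_r$, with edges only inside layers and between consecutive layers. Let $q\ge\omega(F)$ and $s\ge1$. Let $\beta$ be a legal coloring of $F-\Lambda_0$ with colors from $[q]$ that uses $t$ colors on $\Lambda_r$. If $r>3\lceil t/s\rceil$, then $F$ has a legal coloring with colors from $[q+s]$ that agrees with $\beta$ on $\Lambda_r$.
\end{lemma}
\begin{proof}
Split the colors used on $\Lambda_r$ into $m=\lceil t/s\rceil$ batches $C_1,\dots,C_m$ of size at most $s$. Let $Q_j=[q]\setminus(C_1\cup\dots\cup C_j)$, and call $q+1,\dots,q+s$ the \emph{spare} colors. We start with all nodes uncolored and perform $m$ steps. Let $W_j$ be the set of nodes that are uncolored after step $j$. We maintain three properties, which clearly hold for $j=0$.
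\begin{enumerate}[label=(\alph*),nosep]
\item The partial coloring is legal, avoids $Q_j$, and uses spare colors only in layers $\le3j$.
\item A node $v$ in a layer $>3j$ lies in $W_j$ if $\beta(v)\in Q_j$, and has color $\beta(v)$ otherwise.
\item $\omega(F[W_j])\le|Q_j|$.
\end{enumerate}

Consider step $j\ge1$. By (c) and perfection, the nodes of $W_{j-1}$ in layers $\le3j$ have a legal coloring $\gamma$ with colors from $Q_{j-1}$. Fix an injection $\iota$ from $C_j$ to the spare colors. To each $v\in W_{j-1}$ apply the first of the following rules that fits, if any.
\begin{enumerate}[nosep]
\item If $v$ is in a layer $\le3j-2$ and $\gamma(v)\in C_j$, give it the color $\gamma(v)$.
\item If $v$ is in layer $3j-1$ or $3j$ and $\gamma(v)\in C_j$, give it the color $\iota(\gamma(v))$.
\item If $v$ is in a layer $\ge3j$ and $\beta(v)\in C_j$, give it the color $\beta(v)$.
\end{enumerate}
No single rule creates a conflict, and the colors of $C_j$ were not used before. Nodes colored by rules 1 and 3 are at least two layers apart. Nodes colored by rule 2 are at least two layers away from all earlier spare colors. This gives (a), and (b) is immediate.

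A clique in $W_j$ lies within two consecutive layers, hence entirely in the layers $\le3j$ or entirely in the layers $\ge3j$. In the first case $\gamma$ colors it with colors from $Q_j$. In the second case $\beta$ does, by (b) for step $j-1$ and rule 3. This gives (c).

Since $r>3m$, property (b) shows that after step $m$ every node of $\Lambda_r$ has its color from $\beta$. By (c) and perfection, we can finish by coloring $W_m$ with the unused colors $Q_m$.
\end{proof}

\begin{theorem}\label{thm:main}
Perfect $\delta$-tree-like graphs, and in particular perfect $k$-chordal graphs with $\delta=k$, can be colored deterministically
\begin{enumerate}[label=(\roman*),nosep]
\item with $\chi+\max\{1,\lfloor\epsilon\chi\rfloor\}$ colors in $\Order((\delta+\frac1\epsilon)\log n)$ rounds, and
\item with $\chi+1$ colors in $\Order((\delta+\sqrt n)\log n)$ rounds, if the nodes know a number $N$ with $n\le N=\Order(n)$.
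\end{enumerate}
For $\epsilon\ge1/\chi$, the coloring in (i) is a $(1+\epsilon)$-approximation for \textsc{MVC}.
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem:cut}, the first two phases of Algorithm~\ref{alg:col} take $\Order(R\log n)$ rounds. The third takes $\Order(R)$ rounds. As $3\delta+r\le R/2$, the graphs $F$ of different centers are disjoint, and $\beta$ is defined on each $F-\Lambda_0$. We have $t\le q$ and $s\ge\epsilon q/2$, so $r>3\lceil t/s\rceil$ and Lemma~\ref{lem:ext} applies. An edge that leaves $F$ starts in $\Lambda_r$, where the colors are unchanged. Hence the final coloring is legal. The bound on the number of colors follows from $q\le\chi$.

(ii) Let $\lambda=\lceil\sqrt N\rceil$ and $R=10\delta+8\lambda$, and run the same algorithm with $s=1$. Each center picks its own value $r\in\{3\lambda+1,\dots,4\lambda\}$ such that $|\Lambda_r|\le n/\lambda\le\lambda$. Then $t\le\lambda$, so $r>3t$, and still $3\delta+r\le R/2$. The proof of (i) applies unchanged.
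\end{proof}

\subsection{Dropping One Hypothesis}

We first consider perfect graphs that need not be tree-like.

\begin{theorem}\label{thm:perfect}
Given a polynomial upper bound on $n$, every perfect graph can be colored deterministically with $(1+\epsilon)\chi+\Order(\log n)$ colors in $\frac1\epsilon\log^3n\,(\log\log n)^{\Order(1)}$ rounds.
\end{theorem}
\begin{proof}
Let $c=\Order(\log n)$ bound the number of classes in \ref{f:nd}. Let $\eta=\epsilon/(2c)$ and $r=3\lceil1/\eta\rceil+1$. Apply \ref{f:nd} to the power $G^{2r}$, and process the classes one after another.

Let $A$ be the union of the earlier classes, and let $\beta$ be its current legal coloring. Each cluster $X$ of the current class forms the graph $F=G[X\cup(A\cap B(X,r))]$, layered by the distance from $X$ in $G$. It defines $q$ as in Algorithm~\ref{alg:col}, and applies Lemma~\ref{lem:ext} with $s=\lceil\eta q\rceil$. These graphs $F$ are disjoint. Among the nodes of $A$ and the current class, only those in the last layer of $F$ have neighbors outside $F$. So the coloring stays legal.

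If $q'\ge\chi$ bounds the colors used before a class, then $(1+\eta)q'+1$ bounds them afterwards. We end with at most $(1+\eta)^c(\chi+c)\le(1+\epsilon)(\chi+c)$ colors. The decomposition takes $r\log^2n\,(\log\log n)^{\Order(1)}$ rounds, and each class takes $\Order(r\log n)$ rounds.
\end{proof}

For tree-like graphs that need not be perfect, we combine Lemma~\ref{lem:cut} with the known trick of sharing one color between two palettes \cite{cm,cdg}.

\begin{theorem}\label{thm:two}
Every $\delta$-tree-like graph can be colored deterministically with $2\chi-1$ colors in $\Order(\delta\log n)$ rounds.
\end{theorem}
\begin{proof}
Compute $P$ for $R=10\delta$. The balls $B(p,3\delta+1)$ are disjoint and pairwise non-adjacent. Color each of them optimally with the colors $1,3,5,\dots$, and then uncolor the nodes of color $1$ at distance $3\delta+1$ from $p$. Now no uncolored node has a neighbor of color $1$. In each component of $G-B(P,3\delta)$, color the uncolored nodes optimally with the colors $1,2,4,6,\dots$. The result is legal, and no color exceeds $2\chi-1$.
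\end{proof}

\section{Maximum Independent Set}\label{sec:mis}

\subsection{Algorithm}

Algorithm~\ref{alg:mis} reduces \textsc{MIS} on chordal graphs to a single instance on interval graphs, in $\Order(\frac1\epsilon)$ rounds. A node is \emph{simplicial} if its neighbors form a clique. Adjacent simplicial nodes have the same closed neighborhood, so the simplicial nodes induce a disjoint union of cliques. Let $\mathcal T$ be the clique tree of the input graph from \ref{f:kz}.

\algobox{alg:mis}{Approximating \textsc{MIS} on chordal graphs.}{
\textbf{Input:} $\epsilon$. Let $\lambda=\lceil4/\epsilon\rceil$ and $G_1=G$.
\begin{enumerate}[nosep]
\item \textbf{Greedy Phase.} For $i=1,\dots,\lambda$, let $I_i$ be the set of simplicial nodes of $G_i$ that have no simplicial neighbor of smaller ID, and let $G_{i+1}=G_i-B(I_i,1)$. Let $U$ be the node set of $G_{\lambda+1}$.
\item \textbf{Deletion Phase.} A vertex $C$ of $\mathcal T$ is a \emph{fork} if three nodes of $U\setminus C$, each with a neighbor in $C$, have their subtrees in three different components of $\mathcal T-C$. Let $Z$ be the union of the forks.
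\item \textbf{Interval Phase.} Compute a $(1+\epsilon/4)$-approximation $J$ on $G[U\setminus Z]$ using \ref{f:kz}. Return $J\cup I_1\cup\dots\cup I_\lambda$.
\end{enumerate}}

\subsection{Analysis}

Every simplicial node lies in some maximum independent set. Applying this to the nodes of the sets $I_i$ in turn gives
\begin{equation}\label{eq:greedy}
\alpha(G)=|I_1|+\dots+|I_\lambda|+\alpha(G[U]).
\end{equation}

\begin{lemma}\label{lem:forks}
There are at most $\alpha(G)/\lambda$ forks.
\end{lemma}
\begin{proof}
By \eqref{eq:greedy}, some $i$ has $|I_i|\le\alpha(G)/\lambda$. Consider the edges $e$ of $\mathcal T$ such that each component of $\mathcal T-e$ contains the whole subtree of some node of $G_i$. They form a subtree $\mathcal T'$. Every fork has degree at least $3$ in $\mathcal T'$, because $U\subseteq V(G_i)$. So it suffices to show that $\mathcal T'$ has at most $|I_i|$ leaves.

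Let $x$ be a leaf of $\mathcal T'$, with edge $xy$. Root $\mathcal T$ at $y$, and let $\mathcal T_x$ be the subtree rooted at $x$. Among the nodes $u$ of $G_i$ with $\mathcal T(u)\subseteq\mathcal T_x$, choose one for which the top vertex $C$ of $\mathcal T(u)$ is deepest. Every neighbor of $u$ in $G_i$ belongs to $C$, since otherwise its subtree would lie strictly below $C$. Hence $u$ is simplicial in $G_i$.

The trees $\mathcal T_x$ of different leaves are disjoint, so the chosen nodes are distinct and pairwise non-adjacent. The set $I_i$ contains one node from each component of the graph induced by the simplicial nodes, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:interval}
$G[U\setminus Z]$ is an interval graph.
\end{lemma}
\begin{proof}
Otherwise it has an asteroidal triple, by \ref{f:lb}. The three subtrees of the triple are disjoint. None of them meets the path of $\mathcal T$ between the other two, for then its closed neighborhood would meet every path between the other two nodes. So they lie in three different components of $\mathcal T-C$ for some vertex $C$.

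A path in $G[U\setminus Z]$ between two nodes of the triple must meet $C$. Follow such a path from one end up to the last node before $C$. This node has a neighbor in $C$, and its subtree lies in the same component of $\mathcal T-C$ as that of the starting node. Doing this from all three nodes shows that $C$ is a fork. Then $C\subseteq Z$, although $C$ meets $U\setminus Z$.
\end{proof}

\begin{theorem}\label{thm:mis}
\textsc{MIS} on chordal graphs has a deterministic $(1+\epsilon)$-approximation in $\Order(\frac1\epsilon\log^*n)$ rounds.
\end{theorem}
\begin{proof}
The greedy phase takes $\Order(\lambda)$ rounds. If $u\notin C$ has a neighbor $w\in C$, then $\mathcal T(w)$ shows which component of $\mathcal T-C$ contains $\mathcal T(u)$. So forks are recognized in $\Order(1)$ rounds. The last phase takes $\Order(\frac1\epsilon\log^*n)$ rounds by Lemma~\ref{lem:interval}.

The output is an independent set. Forks are cliques, so deleting $Z$ lowers the independence number by at most $\alpha(G)/\lambda$, by Lemma~\ref{lem:forks}. With \eqref{eq:greedy}, the output has size at least $\frac{1-\epsilon/4}{1+\epsilon/4}\,\alpha(G)\ge\frac{\alpha(G)}{1+\epsilon}$.
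\end{proof}

This matches the lower bound of \cite{fk} for paths. With a logarithmic runtime we can handle all tree-like graphs, perfect or not.

\begin{theorem}\label{thm:mis-k}
\textsc{MIS} on $\delta$-tree-like graphs has a deterministic $(1+\epsilon)$-approximation in $\Order((\delta+\frac1\epsilon)\log n)$ rounds.
\end{theorem}
\begin{proof}
Let $\lambda=\lceil2/\epsilon\rceil$, and compute $P$ for $R=10\delta+4\lambda$. For $p\in P$ and $0\le j<\lambda$, let $S_{p,j}$ be the set of nodes at distance $3\delta+2j$ from $p$. These sets are disjoint and pairwise non-adjacent, so their independence numbers add up to at most $\alpha(G)$. Each $p$ deletes its set of smallest independence number. In total this lowers $\alpha(G)$ by at most $\alpha(G)/\lambda$.

Every remaining component lies inside a ball $B(p,R/2)$ or avoids $B(P,3\delta)$. By Lemma~\ref{lem:cut} it can be solved exactly in $\Order(R\log n)$ rounds. The approximation factor is at most $1/(1-\epsilon/2)\le1+\epsilon$.
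\end{proof}

\section{Lower Bounds on the Round Complexity for MVC}\label{sec:lb}

The bounds in this section hold for randomized algorithms with private random bits, even if the nodes know $n$ and $\chi$.

\subsection{Chordal Graphs}

\begin{theorem}\label{thm:lb}
There is a constant $C_0$ such that the following holds for all integers $\chi\ge2$, $1\le s\le\chi$ and $n\ge C_0\chi^2/s$. Suppose that an algorithm colors every connected $n$-node chordal graph of chromatic number $\chi$ with $\chi+s$ colors, with probability at least $1/2$. Then it needs $\Omega(\frac\chi s\log\frac{ns}{\chi^2})$ rounds.
\end{theorem}
\begin{proof}
We build a graph $G^*$ that looks chordal locally but has no $(\chi+s)$-coloring. Let $\Delta,\kappa$ be as in \ref{f:lps}, and let $g$ be the largest integer with $2\kappa^{2g}\chi^2/s\le n$. If $C_0$ is large enough, then $g\ge14$ and $g=\Omega(\log\frac{ns}{\chi^2})$. Let $H$ be the graph from \ref{f:lps}, with $m$ nodes. Let $j\ge0$ be the largest integer with $1+5j\Delta\le\chi/s$, and put $\ell=2j+1=\Omega(\chi/s)$.

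Replace every edge of $H$ by a path of length $\ell$. The new graph $H'$ has $m(1+j\Delta)$ nodes and girth greater than $g\ell$. An independent set of $H'$ contains at most $j$ inner nodes of each of these paths, and at most $j-1$ if it contains both ends. Therefore $\alpha(H')\le\alpha(H)+j\Delta m/2\le m(1+5j\Delta)/10$.

Obtain $G^*$ by \emph{blowing up} $H'$: replace every node by a clique of size $b=\lfloor\chi/2\rfloor\ge\chi/3$, and every edge by a complete bipartite graph. Then $G^*$ has at most $m\chi^2/(2s)$ nodes, and
\[
\chi(G^*)\ge\frac{b\,|V(H')|}{\alpha(H')}\ge2b+\frac{8b}{1+5j\Delta}\ge\chi-1+\frac{8s}3>\chi+s .
\]

Suppose that the algorithm runs in $t\le g\ell/4$ rounds. For a node $v$ of $H$, let the \emph{patch} of $v$ be the blow-up of the ball of radius $\ell$ around $v$ in $H'$. Let the \emph{piece} of $v$ be the blow-up of the ball of radius $\rho=\ell+t+2$. The $m$ patches cover all nodes and edges of $G^*$. As $2\rho+1\le g\ell$, every piece is the blow-up of a tree. So it is chordal, with clique number $2b\le\chi$. The outputs on a patch depend only on its piece, and not on any edges added at the outermost nodes of the piece.

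Choose $2m$ disjoint subsets of $[n]$ of size $|V(G^*)|$. They use at most $m^2\chi^2/s\le n/2$ IDs. For each subset, run the algorithm for $t$ rounds on $G^*$ with these IDs, announcing the values $n$ and $\chi$. It never produces a legal coloring from $[\chi+s]$. Hence some patch fails to receive such a coloring with probability at least $1/m$. Keep the piece of this patch, with its IDs.

Take the disjoint union of the $2m$ pieces kept, a clique $K_\chi$, and isolated nodes, so that every ID in $[n]$ is used once. Make it connected by bridges, attached to the pieces at outermost nodes. The result is an $n$-node chordal graph of chromatic number $\chi$. Its $2m$ patches fail independently, so the algorithm succeeds with probability at most $(1-1/m)^{2m}<1/2$. This contradiction shows that $t>g\ell/4$.
\end{proof}

\begin{corollary}
Fix $c>0$ and let $n^{-1/2+c}\le\epsilon\le1$. On chordal graphs with $\chi\ge2/\epsilon$, both the deterministic and the randomized complexity of $(1+\epsilon)$-approximating \textsc{MVC} are $\Theta(\frac1\epsilon\log n)$. The complexity of $(\chi+1)$-coloring chordal graphs, in the worst case over $\chi$, lies between $\Omega(\sqrt n)$ and $\Order(\sqrt n\log n)$.
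\end{corollary}
\begin{proof}
The upper bounds are Theorem~\ref{thm:main}. For the lower bounds, apply Theorem~\ref{thm:lb} with $\chi=\lceil2/\epsilon\rceil$ and $s=\lfloor\epsilon\chi\rfloor=2$, and with $\chi=\lfloor\sqrt{n/C_0}\rfloor$ and $s=1$.
\end{proof}

\subsection{Graphs with Longer Induced Cycles}

Let $h$ be a prime, and let $\Pi$ be the incidence graph of the projective plane over $\mathbb F_h$. It is bipartite and $(h+1)$-regular, with sides $A_1,A_2$ of size $a=h^2+h+1$. It has no $4$-cycle, and it has an automorphism that swaps the sides. By the expander mixing lemma \cite{haemers}, any $U\subseteq A_1$ and $W\subseteq A_2$ are joined by at least $(h+1)|U||W|/a-\sqrt{h|U||W|}$ edges.

For a bipartite graph $J$, let $D(J)$ be the graph on the edges of $J$ in which disjoint edges are adjacent. Every color class of $D(J)$ is a star in $J$. Given a coloring of $D(\Pi)$, call $z\in A_1\cup A_2$ a \emph{hub} if it is the center of a color class with at least two edges. Fix $0<\theta<1$, and call a side \emph{full} if it contains more than $(1-\theta)a$ hubs.

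\begin{lemma}\label{lem:full}
If $h$ is large enough in terms of $\theta$, then every legal coloring of $D(\Pi)$ with at most $6a$ colors has a full side.
\end{lemma}
\begin{proof}
Otherwise the sets $U\subseteq A_1$ and $W\subseteq A_2$ of non-hubs both have size at least $\theta a$. Every edge between them is a color class by itself. For large $h$ there are at least $\theta a(\theta h-\sqrt h)>6a$ such edges.
\end{proof}

\begin{theorem}\label{thm:lb-k}
Fix $0<\eta<1$. For infinitely many $n$, an algorithm that succeeds with probability greater than $1/2$ needs $\Omega(n)$ rounds to approximate \textsc{MVC}
\begin{enumerate}[label=(\roman*),nosep]
\item within a factor $2-\eta$ on $6$-chordal graphs, or
\item within a factor $6/5-\eta$ on $4$-chordal graphs.
\end{enumerate}
\end{theorem}

In both parts, let $\theta=\eta/2$ and fix $h$ as in Lemma~\ref{lem:full}. The graphs consist of $N$ blocks of constant size, so $n=\Theta(N)$. We rule out algorithms with at most $N/2-4$ rounds.

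\begin{proof}[Proof of (i)]
The nodes of $G$ are the pairs $(e,i)$ with $e\in E(\Pi)$ and $i\in[N]$. Block $i$ consists of the pairs with second entry $i$. Two nodes $(e,i)$ and $(f,j)$ are adjacent if $e,f$ are disjoint and $|i-j|\le1$. Coloring $(e,i)$ by the end of $e$ in $A_1$ shows that $\chi(G)\le a$.

\emph{The graph is $6$-chordal.} Call two edges of $G$ \emph{remote} if they are disjoint and no edge joins them. Two remote edges within two consecutive blocks would give a $4$-cycle in $\Pi$. Define the height $y(f)$ of an edge $f$ of $G$ as the sum of the block numbers of its ends. Then the heights of remote edges differ by at least $2$, and the heights of incident edges differ by at most $2$.

Suppose that $f_1,\dots,f_m$ are the edges of an induced cycle in order, with $m\ge7$. Each $f_i$ is remote from $f_{i+3}$ and $f_{i+4}$, with indices modulo $m$. In the sequence
\[ y(f_4)-y(f_1),\quad y(f_5)-y(f_1),\quad y(f_5)-y(f_2),\quad y(f_6)-y(f_2),\quad\dots \]
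all terms have absolute value at least $2$, and consecutive terms differ by at most $2$. So all terms have the same sign. This contradicts $\sum_{i=1}^m(y(f_{i+3})-y(f_i))=0$.

\emph{All blocks agree.} Consider a legal coloring with at most $(2-2\theta)a$ colors, and let $|i-j|\le1$. Take a star with at least two edges centered in $A_1$, and another centered in $A_2$. Some edge of the first is disjoint from some edge of the second. Hence a color with a hub in $A_1$ in block $i$ differs from every color with a hub in $A_2$ in block $j$. It follows that $A_1$ cannot be full in block $i$ while $A_2$ is full in block $j$. By Lemma~\ref{lem:full}, every block has exactly one full side, and it is the same for all blocks.

\emph{The algorithm fails.} Fix any IDs. Form a second instance by permuting the IDs in each block $i>N/2$ according to the automorphism that swaps the sides. Give equal IDs the same random bits in both instances. The output on block $1$ is the same in both. The output on block $N$ is transformed by the automorphism, which swaps its full side. So the two runs never both succeed, and one instance fails with probability at least $1/2$.
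\end{proof}

\begin{proof}[Proof of (ii)]
Obtain $\Pi^+$ from $\Pi$ by attaching a new path $zz'z''$ to every $z\in A_1\cup A_2$. A block is a copy of $D(\Pi^+)$, with the two subsets
\[ X=E(\Pi^+)\setminus\{z'z'':z\in A_1\},\qquad Y=E(\Pi^+)\setminus\{z'z'':z\in A_2\}. \]
Take $N$ blocks, and join $Y_i$ completely to $X_{i+1}$ for all $i<N$. Add a clique $K$ of size $3a$. In the graph $G_1$ it is joined completely to $X_1$, and in $G_2$ to $Y_N$. The two graphs are isomorphic, by reversing the blocks and swapping the sides.

\emph{We have $\chi(G_1)\le5a$.} The set $X$ is covered by the $2a$ stars centered in $A_1\cup\{z':z\in A_2\}$, and a block has only $a$ further nodes. Color $K$ and then the blocks in order, using $3a$ of the $5a$ colors on each. Give $X_i$ the $2a$ colors missing from the preceding block, or from $K$ if $i=1$. Give the rest of block $i$ any $a$ of the other colors.

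\emph{The graph $G_1$ is $4$-chordal.} Regard $K$ as block $0$, and let $C$ be an induced cycle of length at least $5$. Split the sequence of blocks into an initial and a final part, and suppose that $C$ meets both. The edges of $C$ between the parts form a complete bipartite graph with at least two edges. This must be $K_{1,2}$, so one part contains exactly one node of $C$. Now let $i$ be minimal such that the blocks up to $i$ contain at least two nodes of $C$. Then $C$ has at most one node before block $i$ and at most one after it, and clearly $i\ge1$. So $C$ occurs in the graph $F$ that consists of one block and two non-adjacent nodes $x,y$, with neighborhoods $X$ and $Y$.

The complement of $C$ contains an induced cycle of length $4$ or $5$. We show that the complement of $F$ has none. It consists of the line graph of $\Pi^+$, the edge $xy$, and edges from $x$ and $y$ to the nodes $z'z''$ with $z\in A_1$ and $z\in A_2$, respectively. An induced cycle of length at least $4$ in the line graph comes from a cycle of $\Pi^+$, so its length is at least $6$. A cycle through $x$ or $y$ contains two nodes of the form $z'z''$. It also contains their two neighbors of the form $zz'$, and a further node between these, as they are non-adjacent. Again its length is at least $6$.

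\emph{The algorithm fails.} Consider a legal coloring with at most $(6-2\theta)a$ colors, as the algorithm must produce. Call a set \emph{heavy} if it receives more than $(3-\theta)a$ colors. Then $K$ is heavy, and two completely joined sets are never both heavy.

In every block, $X$ or $Y$ is heavy. Indeed, apply Lemma~\ref{lem:full} to the copy of $D(\Pi)$ in the block, and suppose by symmetry that $A_1$ is full. The set $Y$ contains $E(\Pi)$ and the matching $\{z'z'':z\in A_1\}\cup\{zz':z\in A_2\}$, which avoids $A_1$. The $2a$ edges of this matching have distinct colors, and these differ from the colors that have hubs in $A_1$. So $Y$ is heavy.

By induction along the blocks, no $X_i$ is heavy in $G_1$, while every $X_i$ is heavy in $G_2$. With the same IDs, the output on the middle block has the same distribution in both graphs. Hence the algorithm fails on one of them with probability at least $1/2$.
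\end{proof}

\section{Conclusion}\label{sec:concl}

On chordal graphs, the deterministic complexity of a $(1+\epsilon)$-approximation is $\Theta(\frac1\epsilon\log n)$ for \textsc{MVC} and $\Theta(\frac1\epsilon\log^*n)$ for \textsc{MIS}, in the ranges of $\epsilon$ given above. The coloring bound extends to perfect tree-like graphs, and it fails if either hypothesis is removed.

Three gaps remain. For $\frac1\epsilon\ge n^{1/2-o(1)}$, our coloring bounds differ by up to a factor $\log n$. For $4$-chordal and $5$-chordal graphs, we only know that the best approximation factor achievable in $o(n)$ rounds lies between $6/5$ and $2$. Finally, can the factor $\log n$ in Theorem~\ref{thm:mis-k} be replaced by $\log^*n$?

\end{document}
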